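\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Core}{Core}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\para}[1]{\par\medskip\noindent\textbf{#1.}\enspace}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1: #2.}\enspace}

\title{No universal braids over the sphere: \\ a proof by trace growth}
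\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi : M \to S^2$ be a genus one Lefschetz fibration with nonempty set of critical values $\Delta$. Jackson proved that the group of braids lifting to $M$ contains no nontrivial normal subgroup of $\Mod(S^2,\Delta)$, as a consequence of a Zariski-density theorem on a character variety. We give a short elementary proof. After Moishezon's classification, the work consists of computing the leading terms of two traces of $2\times 2$ matrices. Character varieties, Teichm\"uller space and computer calculation play no role.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $\pi : M \to S^2$ be a smooth genus one Lefschetz fibration, and write $\Delta$ for its set of $n$ critical values. The classes in $\Mod(S^2,\Delta) \coloneqq \pi_0(\Diff^+(S^2,\Delta))$ that are covered by a fiber-preserving diffeomorphism of $M$ form the group $\Br(\pi)$ of \emph{liftable braids}. Following Jackson \cite{universal}, we call a braid \emph{universal} if all of its conjugates are liftable, that is, if it belongs to the normal subgroup
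\[
	\Core(\Br(\pi)) \coloneqq \bigcap_{g \in \Mod(S^2,\Delta)} g\Br(\pi)g^{-1}.
\]

\para{Triviality of universal braids}
The purpose of this paper is to give a simpler proof of the following result.

\begin{theorem}[Jackson, {\cite[Theorem 1.1]{universal}}]\label{thm:main}
	For every smooth genus one Lefschetz fibration $\pi : M \to S^2$ with at least one singular fiber, $\Core(\Br(\pi)) = 1$.
\end{theorem}

\noindent We will show that a universal braid cannot move curves. Let $\phi : \pi_1(S^2\setminus\Delta) \to \SL_2\ZZ$ be the monodromy of $\pi$. By a \emph{curve} we mean an isotopy class of simple closed curves in $S^2\setminus\Delta$ with at least two punctures on each side. Each curve $c$ has a trace $\tr(c) \coloneqq \tr \phi(c)$, which is independent of base point and orientation.

\begin{theorem}[Trace growth detects cuffs]\label{thm:growth}
	For $\pi$ as in Theorem~\ref{thm:main}, there is a pants decomposition $\mathcal{P}$ of $S^2\setminus\Delta$ with the following property. If $T$ is the product of the left Dehn twists about the cuffs of $\mathcal{P}$, then every curve $c$ that is not a cuff satisfies
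	\[
		\abs{\tr(T^k(c))} \longrightarrow \infty \qquad \text{as } k \to \infty.
	\]
\end{theorem}

\begin{remark}
	Our conventions are those of \cite{universal}. Fibrations are relatively minimal, with one node in each singular fiber, and $\phi$ is a homomorphism taking a counterclockwise loop about one puncture to a conjugate of $A \coloneqq \begin{psmallmatrix} 1 & -1 \\ 0 & 1\end{psmallmatrix}$.
\end{remark}

\noindent The link between the two theorems is that liftable braids preserve traces. If $f$ is universal and $c$ is a cuff, then $T^kfT^{-k}$ is liftable and carries $c$ to $T^k(f(c))$. The traces $\tr(T^k(f(c)))$ therefore do not grow, and $f(c)$ must be a cuff. So the normal subgroup $\Core(\Br(\pi))$ preserves a pants decomposition, which quickly forces it to be trivial.

\para{Relationship to previous work}
The only earlier proof of Theorem~\ref{thm:main} that we know is Jackson's \cite[Section 2]{universal}. We keep its starting point, which is to use Moishezon's classification to obtain a pants decomposition with hyperbolic cuffs and a puncture in each pair of pants. Jackson finds this decomposition with a computer search and checks it by a table of traces. A criterion of Coccia--Litt \cite[Proposition 3.1.10]{coccia-litt}, which rests on work of Whang \cite{whang}, then shows that the orbit of $\phi$ is Zariski dense in a relative character variety. An equivariant embedding of Teichm\"uller space in that variety rules out pure universal braids, and the absence of finite normal subgroups rules out the rest. Here a quadratic polynomial replaces the search, and a limit of matrix products replaces both the density theorem and the embedding. Pure and impure braids are treated together.

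Both of our calculations have precedents. The first conjugates a central block of a factorization by powers of a Dehn twist. Jackson used this device to show that $\Br(\pi)$ has infinite index \cite[Section 3]{how-large}, relying on a lemma of Auroux \cite[Lemma 6(b)]{auroux} and adapting an argument of Lee and Serv\'an. The second is a ``big powers'' argument of the kind introduced by Baumslag \cite{baumslag}. That the top term of a trace, as a function of twist parameters, detects intersections with the cuffs was shown in other settings by Charles--March\'e \cite[Theorem 5.1]{charles-marche} and Maloni--Series \cite{maloni-series}. Pants decompositions adapted to a non-elementary representation go back at least to Gallo--Kapovich--Marden \cite{gkm}. We invoke none of these results. The proof uses only Moishezon's theorem and basic facts about curves on surfaces \cite[Chapters 1--3]{primer}.

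\para{Organization of the paper}
Section~\ref{sec:proof} states Moishezon's theorem, proves Theorem~\ref{thm:growth}, and deduces Theorem~\ref{thm:main}. Fibrations over the disk, which are the subject of the other results of \cite{universal}, are not considered.

\section{Proof of trace growth and triviality of universal braids}\label{sec:proof}

Suppose that $S^2$ is identified with $\mathbb{C}\cup\{\infty\}$, preserving orientation, so that $\Delta$ consists of real points $p_1 < \dots < p_n$. The usual counterclockwise loops $\gamma_1,\dots,\gamma_n$ about these points are called the \emph{standard generators} for this identification. A round circle enclosing exactly $p_r,\dots,p_s$ is freely homotopic to $\gamma_r\cdots\gamma_s$. We use the classification of genus one fibrations in the same form as \cite{universal}.

\begin{theorem}[Moishezon, {\cite[Part II, Lemma 8 and Theorem 9]{moishezon}}]\label{thm:moishezon}
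	For $\pi$ as in Theorem~\ref{thm:main}, $n = 12d$ for some $d \geq 1$. Every $n$-tuple of $\SL_2\ZZ$-conjugates of $A$ with product $\Id$ equals $(\phi(\gamma_1),\dots,\phi(\gamma_n))$ for some system of standard generators.
\end{theorem}

A matrix $H \in \SL_2\ZZ$ is \emph{hyperbolic} if $\abs{\tr H} > 2$. In that case let $E(H)$ denote the set consisting of its two eigenlines in $\R^2$.

\begin{lemma}\label{lemma:lines}
	Let $H,H' \in \SL_2\ZZ$ be hyperbolic.
	\begin{enumerate}
		\item If $E(H)$ and $E(H')$ have a line in common, then $E(H) = E(H')$.
		\item No conjugate of $A^{\pm1}$ preserves the set $E(H)$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	Since $(\tr H)^2-4$ is not a square, the slopes of the eigenlines of $H$ are Galois conjugate quadratic irrationals. Either slope thus determines the other, which gives (1). If a matrix preserves $E(H)$, then its square has at least two eigenlines. As $A^{\pm2}$ has only one, (2) follows.
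\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
	We first construct $\mathcal{P}$ so that every cuff has hyperbolic monodromy and every pair of pants contains a puncture. The remaining steps use only these two properties.

	\step{1}{Choosing hyperbolic cuffs}
	The matrix $B \coloneqq \begin{psmallmatrix} 1 & 0 \\ 1 & 1\end{psmallmatrix}$ is conjugate to $A$, since $ABA = BAB$, and it satisfies $BA^2B = -A^{-2}$. Put $\ell = 6d = n/2$, and let $X_1,\dots,X_\ell \in \{A,B\}$ be the successive letters of the word
	\[
		A^{2d}(BA^2B)^d = (-\Id)^d.
	\]
	For $0<j<\ell$, let $L_j = X_1\cdots X_j$ and $R_j = X_{j+1}\cdots X_\ell = \pm L_j^{-1}$. No $L_j$ is scalar: it has the form $\pm A^r$ with $r>0$, or the form $\pm A^rBA^s$, whose lower left entry is $\pm1$. Hence some nonzero column vector $u \in \ZZ^2$ is an eigenvector of none of the $L_j$ and $R_j$.

	Choose a nonzero integer row vector $\xi$ with $\xi u = 0$. For $t \in \ZZ$ the matrix $h = \Id + t\,u\xi$ lies in $\SL_2\ZZ$ and has inverse $\Id - t\,u\xi$. For $0<i,j<\ell$ we get
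	\[
		\tr(R_i\,hL_jh^{-1}) = -(\xi R_iu)(\xi L_ju)\,t^2 + O(t),
	\]
	and the coefficient of $t^2$ is nonzero by the choice of $u$. Fix $t$ so large that all of the matrices $R_i\,hL_jh^{-1}$ are hyperbolic.

	Now apply Theorem~\ref{thm:moishezon} to the factorization
	\[
		X_1\cdots X_\ell\cdot(hX_1h^{-1})\cdots(hX_\ell h^{-1}) = \Id.
	\]
	A round circle $c_{i,j}$ enclosing $p_{i+1},\dots,p_{\ell+j}$ has the hyperbolic monodromy $R_i\,hL_jh^{-1}$. Let $\mathcal{P}$ consist of the $n-3$ nested circles
	\[
		c_{\ell-1,1},\ c_{\ell-2,1},\ \dots,\ c_{1,1},\ c_{1,2},\ \dots,\ c_{1,\ell-1}.
	\]
	The first encloses two punctures, each later one encloses one more, and the last encloses all but $p_1$ and $p_n$. So they cut the sphere into twice-punctured disks and once-punctured annuli, as required.

	\step{2}{Comparing eigenlines at consecutive crossings}
	Let $c$ be a curve that is not a cuff. Orient it, and represent it so that it meets the cuffs transversely in as few points as possible. Since $\mathcal{P}$ is a pants decomposition, there is at least one such point. Call these points $q_1,\dots,q_m$ in order along $c$, with indices modulo $m$. Let $a_i$ be the arc of $c$ from $q_i$ to $q_{i+1}$, and let $z_i$ be the loop that turns left off $c$ at $q_i$ and runs once around the cuff. By the definition of a Dehn twist, $T^k(c)$ is freely homotopic to $z_1^ka_1\cdots z_m^ka_m$.

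	Join the base point to each $q_i$ by a fixed path, so that $\phi$ assigns a matrix, multiplicatively, to every path between these points. With $H_i = \phi(z_i)$ and $G_i = \phi(a_i)$, we have
	\begin{equation}\label{eq:product}
		\tr(T^k(c)) = \tr(H_1^kG_1\cdots H_m^kG_m).
	\end{equation}
	Each $H_i$ is hyperbolic by Step 1. We claim that
	\begin{equation}\label{eq:transverse}
		G_i \text{ carries no eigenline of } H_{i+1} \text{ to an eigenline of } H_i.
	\end{equation}
	Suppose otherwise, and put $z' = a_iz_{i+1}a_i^{-1}$. Then $\phi(z') = G_iH_{i+1}G_i^{-1}$ shares an eigenline with $H_i$, so $E(\phi(z')) = E(H_i)$ by Lemma~\ref{lemma:lines}(1). Let $Y$ be the pair of pants containing $a_i$. There are two cases.
	\begin{enumerate}
		\item[(a)] \emph{The arc $a_i$ joins two different cuffs.} Then $Y$ is a once-punctured annulus, and $z_i$ and $z'$ generate $\pi_1(Y,q_i)$. Hence the monodromy of a loop in $Y$ about the puncture preserves $E(H_i)$.
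		\item[(b)] \emph{The arc $a_i$ joins a cuff to itself.} Then $a_i$ cuts $Y$ into two pieces. By minimality neither is an unpunctured disk, so each contains one of the other two holes of $Y$. At least one of these holes is a puncture, so one piece is a once-punctured disk. Its boundary is a loop $x = a_ib$, where $b$ is an arc of the cuff. Since $z_{i+1} \simeq bz_i^{\pm1}b^{-1}$, we have $z' \simeq xz_i^{\pm1}x^{-1}$. Hence $\phi(x)E(H_i) = E(\phi(z')) = E(H_i)$.
	\end{enumerate}
	In both cases $E(H_i)$ is preserved by the monodromy of a loop about a single puncture, which is a conjugate of $A^{\pm1}$. This contradicts Lemma~\ref{lemma:lines}(2) and proves \eqref{eq:transverse}.

	\step{3}{Computing the leading term}
	Let $\lambda_i$ be the eigenvalue of $H_i$ with $\abs{\lambda_i}>1$. As $k\to\infty$, the matrices $\lambda_i^{-k}H_i^k$ converge to the projection onto the expanding eigenline of $H_i$ along the contracting one. Write this projection as $v_i\eta_i$, where the column $v_i$ spans the expanding line and the row $\eta_i$ has the contracting line as its kernel. By \eqref{eq:product},
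	\[
		\lim_{k\to\infty}\frac{\tr(T^k(c))}{(\lambda_1\cdots\lambda_m)^k}
		= \tr(v_1\eta_1G_1\cdots v_m\eta_mG_m)
		= \prod_{i=1}^m \eta_iG_iv_{i+1}.
	\]
	Every factor on the right is nonzero by \eqref{eq:transverse}. Since $\abs{\lambda_1\cdots\lambda_m}>1$, the theorem follows.
\end{proof}

\begin{remark}
	Step 1 also removes the computer from the proof of Jackson's density theorem \cite[Theorem 1.2]{universal}. The Coccia--Litt criterion used there asks that no cuff have a root of unity as an eigenvalue, and that the monodromy of each pair of pants be irreducible. Both conditions hold for $\mathcal{P}$: the cuffs are hyperbolic, so their eigenlines are irrational, whereas the eigenline at a puncture is rational. We will not need density.
\end{remark}

It remains to carry out the deduction sketched in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
	Let $\mathcal{P}$ and $T$ be given by Theorem~\ref{thm:growth}. Write $N = \Core(\Br(\pi))$, and let $f \in N$.

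	\step{1}{Universal braids take cuffs to cuffs}
	A lift of $g \in \Br(\pi)$ identifies the torus bundle over a curve $c$ with the torus bundle over $g(c)$. Their monodromies are thus conjugate in $\GL_2\ZZ$, and $\tr(g(c)) = \tr(c)$. Apply this to $g = T^kfT^{-k} \in N$ and a cuff $c$. Since $T$ fixes $c$,
	\[
		\tr\bigl(T^k(f(c))\bigr) = \tr\bigl(T^kfT^{-k}(c)\bigr) = \tr(c) \qquad\text{for all } k.
	\]
	By Theorem~\ref{thm:growth}, $f(c)$ is a cuff.

	\step{2}{Universal braids fix every curve about two punctures}
	Let $c$ be a cuff bounding a twice-punctured disk, such as $c_{\ell-1,1}$. Suppose that the cuff $c' = f(c)$ differs from $c$. As $n \geq 12$, the curve $c'$ then bounds a twice-punctured disk disjoint from that of $c$, say with punctures $p$ and $p'$, and some puncture $p''$ lies in neither disk. Let $g$ be a half-twist exchanging $p'$ and $p''$, supported away from $c$. Then $g(c') = gfg^{-1}(c)$ is a cuff, by Step 1 applied to $gfg^{-1} \in N$. But $c'$ encloses $\{p,p'\}$ and $g(c')$ encloses $\{p,p''\}$, so these two cuffs must cross, which is absurd.

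	Thus every element of $N$ fixes $c$. Being normal, $N$ fixes every curve in the $\Mod(S^2,\Delta)$-orbit of $c$, that is, every curve bounding a twice-punctured disk.

	\step{3}{Applying the Alexander method}
	A twice-punctured disk contains a unique isotopy class of simple arcs joining its punctures. So $f$ preserves each segment $[p_i,p_{i+1}]$ up to isotopy. In particular it preserves each pair $\{p_i,p_{i+1}\}$, and hence fixes each $p_i$ and the orientation of each segment. The complement of the union of the segments is a disk, so $f = 1$ by the Alexander method \cite[Proposition 2.8]{primer}.
\end{proof}

Jackson conjectures that Theorem~\ref{thm:main} holds in every fiber genus when the monodromy is surjective \cite[end of Section 2]{universal}. Our construction of $\mathcal{P}$ depends on Moishezon's theorem, so extending the argument would begin with the following.

\begin{question}
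	Let $\pi : M \to S^2$ be a Lefschetz fibration of genus at least two whose monodromy surjects onto the mapping class group of the fiber. Does $S^2\setminus\Delta$ have a pants decomposition in which every cuff has pseudo-Anosov monodromy and every pair of pants contains a puncture?
\end{question}

\end{document}
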